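\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}

\begin{document}

\title[Weakly broken integrability for the ultra-discrete Toda lattice]{Weakly broken integrability for the ultra-discrete Toda lattice: time-dependent Gibbs measures and a kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultra-discrete Toda lattice is the version of the box-ball system in which blocks and gaps have real lengths. It conserves its solitons, and so has an infinite-dimensional family of invariant Gibbs measures. In this article, we couple the lattice to a local heat bath of strength $\varepsilon$, which destroys these conservation laws, and follow it for order $\varepsilon^{-1}$ steps. We prove that the state remains a generalised Gibbs measure, up to a sub-extensive relative entropy, and that the density of soliton sizes solves an explicit nonlinear kinetic equation. The volume may tend to infinity and $\varepsilon$ to zero at any relative rate. Moreover, the equation has global solutions, satisfies an $H$-theorem, and drives the system to the thermal state in which the lengths are independent and exponential. This establishes the time-dependent generalised Gibbs ensemble hypothesis for an interacting soliton system in the thermodynamic limit. The main ingredient is an ergodic theorem: in any regular invariant measure, a soliton sees the larger solitons from a stationary position.
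\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton in which blocks of balls travel along a row of boxes, and behave like the solitons of the Korteweg-de Vries equation. If the blocks and the gaps between them are allowed to have real lengths, one obtains the ultra-discrete Toda lattice. Both systems conserve the size of every soliton, and hence have many invariant measures. Continuing \cite{CKST}, Croydon and Sasada \cite{CS} constructed periodic Gibbs measures for the BBS with one parameter for each soliton size, and showed that independent exponential lengths are invariant for the ultra-discrete Toda lattice. Invariant measures based on a soliton decomposition appear in \cite{FG,FNRW}, and the decomposition is extended to real lengths in \cite{ABFG}. For the BBS there is also a hydrodynamic limit \cite{CS2}, and there are limit theorems for tagged solitons \cite{OSS}.

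One of the main reasons for studying generalised Gibbs measures is that they should describe systems which are only nearly integrable. The prediction is that a weak perturbation moves the system slowly through the family of these measures, with the soliton densities obeying a closed kinetic equation, until ordinary thermal equilibrium is reached. This is the hypothesis of the `time-dependent generalised Gibbs ensemble'; see \cite{DBD,FGV,LLR} and the review \cite{BDV}. Kinetic equations have been derived rigorously for noisy perturbations of linear dynamics \cite{BOS}, and there are averaging theorems for nonlinear integrable systems in a fixed volume \cite{KP}. We know of no proof for an interacting soliton system in the thermodynamic limit. For Hamiltonian perturbations of the classical Toda lattice, the problem is listed as open in \cite{AN}. In this article, we prove the hypothesis for the ultra-discrete Toda lattice in a heat bath, and identify the kinetic equation.

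We now describe the model. Fix $\alpha,\beta>0$. For $J\in\mathbb{N}$, put $L:=J/\alpha$ and
\[\cX_J:=\Big\{x=(Q_j,E_j)_{j\in\Z/J\Z}\in(0,\infty)^{2J}:\ \sum_j(E_j-Q_j)=L\Big\}.\]
The carrier $W$ is the periodic solution of the first of the following equations, and the other two define one step $\cT$ of the dynamics:
\begin{equation}\label{toda}
\begin{gathered}
W_j=Q_j+(W_{j-1}-E_{j-1})_+,\\
(\cT Q)_j=\min\{W_j,E_j\},\qquad(\cT E)_j=Q_{j+1}+E_j-(\cT Q)_j.
\end{gathered}
\end{equation}
We encode $x$ by the zigzag path $S$ which has descending edges of lengths $Q_j$ alternating with ascending edges of lengths $E_j$, all of slope $\pm1$. This path gains height $L$ in each period. Its vertices are peaks and valleys, and we write $h_m$ for the height of vertex $m$. Up to a translation, $\cT x$ is encoded by Pitman's transformation $TS:=2M-S$, where $M$ is the past maximum of $S$; moreover, $\cT$ preserves Lebesgue measure on $\cX_J$. (See \cite[Proposition 4.7 and Corollary 4.8]{CS}.)

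The solitons are found by trimming. Shorten all the edges at unit speed, and whenever an edge vanishes, merge its two neighbours. The times $k_1,\dots,k_J$ at which this happens are the soliton sizes. They are conserved by $\cT$.

The heat bath acts on the vertices. Their heights perform independent Brownian motions with variance $2$ per unit time, with drift $-\beta$ for peaks and $+\beta$ for valleys, and neighbouring vertices reflect off each other. In other words, if $D_m$ denotes the derivative in the direction that lengthens both edges at vertex $m$, then the bath is the reflected diffusion on $\cX_J$ with Dirichlet form
\[\int\sum_m(D_mF)^2\,d\nu^*_J,\qquad\text{where}\quad\nu_J^*(dx)\propto e^{-\beta\sum_jQ_j}dx.\]
The measure $\nu_J^*$ is the i.i.d.\ exponential measure of \cite[Corollary 4.4]{CS}, conditioned on $\cX_J$. We let $(x_t)_{t\geq0}$ follow this diffusion, except that at the times $\varepsilon,2\varepsilon,\dots$ it jumps to its image under $\cT$. Thus the bath changes each length by about $\sqrt\varepsilon$ per step, and time $t$ corresponds to $t/\varepsilon$ steps. We write $\mu^J_t$ for the law of $x_t$.

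Next, we introduce the Gibbs measures. Call a function $\rho\in C^1([0,\infty))$ \emph{admissible} if it is positive, $\int\rho=\alpha$, $\rho'/\rho$ is bounded, and $\rho(k)\leq C_0e^{-c_0k}$ for some $C_0,c_0>0$. Set
\begin{equation}\label{defs}
\begin{gathered}
R(k):=\int_k^\infty\rho,\qquad\Lambda(k):=1+2\int_k^\infty R,\qquad n:=\frac{\rho}{\Lambda},\\
V(k):=-\log n(k)+2\int_0^k(k-l)n(l)\,dl,
\end{gathered}
\end{equation}
and let $\nu_J^\rho$ be the probability measure on $\cX_J$ with
\[\nu_J^\rho(dx)\propto\exp\Big(-\sum_{i=1}^JV(k_i)\Big)dx.\]
This is the analogue for real lengths of the periodic Gibbs measures of \cite{CS}, parametrised so that $\rho$ is the density of soliton sizes per unit of height. The kinetic equation is
\begin{equation}\label{kin}
\partial_t\rho=2\partial_k(\partial_k\rho-b\rho),\qquad b:=\frac{\Lambda'}{\Lambda}+2\int_0^k\frac{\rho}{\Lambda}-\beta,
\end{equation}
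with no flux through $k=0$. In terms of $w:=V'-\beta$, it reads $\partial_t\rho=-2\partial_k(\rho w)$, $w(t,0)=0$. Its weak form displays a quadratic collision term: if $\varphi'(0)=0$, then
\[\frac{d}{dt}\int\varphi\rho=2\int(\varphi''-\beta\varphi')\rho+4\iint_{k<l}\frac{\varphi'(l)-\varphi'(k)}{\Lambda(k)}\rho(k)\rho(l)\,dk\,dl.\]
The last term records the events in which two solitons exchange a vertex. Our main result is as follows, where $H(\cdot|\cdot)$ denotes relative entropy.

\begin{thm}\label{main}
Let $\rho_0$ be admissible. Then \eqref{kin} has a unique global solution $(\rho_t)_{t\geq0}$, and this remains admissible. Let $J\to\infty$ and $\varepsilon=\varepsilon_J\to0$, at any rate. If $H(\mu_0^J|\nu_J^{\rho_0})=o(J)$, then, for every $t\geq0$,
\[H\big(\mu_t^J\,\big|\,\nu_J^{\rho_t}\big)=o(J).\]
In particular, $L^{-1}\sum_i\delta_{k_i(x_t)}$ converges weakly to $\rho_t(k)dk$, in probability.
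\end{thm}

To describe the long-time behaviour, define $0<\lambda_0<\lambda_1$ by $\lambda_0+\lambda_1=\beta$ and $\lambda_0^{-1}-\lambda_1^{-1}=\alpha^{-1}$, and let
\[\Lambda_*(k):=\frac{\lambda_1+\lambda_0e^{-(\lambda_1-\lambda_0)k}}{\lambda_1-\lambda_0e^{-(\lambda_1-\lambda_0)k}},\qquad\rho_*:=\frac12\Lambda_*''.\]
A direct calculation gives $V_*'=\beta$. Since $\sum_ik_i=\sum_jQ_j$, it follows that $\nu_J^{\rho_*}=\nu_J^*$. The free energy is
\[\cF(\rho):=\int_0^\infty\rho\Big(\log\frac\rho\Lambda-1+\beta k\Big)dk.\]

\begin{thm}\label{therm}
In the setting of Theorem \ref{main}, we have $\frac{d}{dt}\cF(\rho_t)=-2\int\rho_tw_t^2$, and there is a constant $C$ such that, for all $t>0$,
\[\lim_{J\to\infty}L^{-1}H\big(\mu_t^J\,\big|\,\nu_J^*\big)=\cF(\rho_t)-\cF(\rho_*)\leq\frac Ct.\]
\end{thm}

\begin{rem}
The theorems apply to the simplest quench, in which the lattice starts from the thermal state with parameter $\beta_0\neq\beta$. Since $V_t'(0)=\beta$ for $t>0$, the system leaves the thermal family immediately. Generalised Gibbs measures are therefore needed even to describe the passage between two i.i.d.\ states.
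\end{rem}

\begin{rem}
The perturbation treated here is stochastic, and the initial state is spatially homogeneous. We do not treat Hamiltonian perturbations, or derive the equation that combines \eqref{kin} with Euler-scale transport. The proof uses that the soliton speeds form a continuum, and so it does not apply to the BBS with integer lengths.
\end{rem}

We follow the relative entropy method of Yau \cite{Yau}. The difficulty is that the rate at which solitons exchange vertices depends on their positions, which the bath alone does not keep Gibbs distributed. In \cite{OVY}, the ergodicity needed for a step of this kind is supplied by the noise. Here it has to come from the integrable dynamics. We show that, for all but countably many $k$, nothing is at rest in the frame of the solitons of size $k$, other than quantities that are constant in space. This argument is modelled on the theorem of Pugh and Shub \cite{PS} that an ergodic action of $\R^2$ has only countably many non-ergodic directions. The way we use it follows Kallenberg's treatment of non-interacting particles \cite{Kal}.

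The rest of the article is arranged as follows. Section \ref{solsec} collects the properties of trimming and of the Gibbs measures, and Section \ref{kinsec} studies the kinetic equation. In Section \ref{ergsec}, we prove the ergodic theorem. Finally, in Section \ref{entsec}, we prove Theorems \ref{main} and \ref{therm}. Constants $C,c$ may change from line to line, and may depend on $\alpha$, $\beta$, $\rho_0$ and a fixed time horizon, but not on $J$ or $\varepsilon$.

\section{Solitons and Gibbs measures}\label{solsec}

In the first part of this section, we describe how trimming interacts with the bath and with $T$. Trimming is the continuous form of the $10$-elimination of \cite{MIT}, and the marks below play the role of the slot coordinates of \cite{ABFG,FNRW}. In the second part, we represent the Gibbs measures by Poisson processes, in the spirit of \cite{FG}.

\subsection{Trimming}
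By a \emph{path} we mean a continuous function $S:\R\to\R$, taken up to an additive constant, with slopes $\pm1$, locally finitely many vertices, and $S_y\to\pm\infty$ as $y\to\pm\infty$. We write $\theta_yS:=S_{y+\cdot}$. A \emph{lake} is an interval at whose ends $S$ takes the same value, and on which it does not exceed that value. Its depth is the range of $S$ on it.

The \emph{skeleton} $S^k$ is obtained by deleting all lakes of depth at most $k$ and closing up the gaps. We write $c_S^k$ for the non-decreasing, $1$-Lipschitz map that sends a point to its position in $S^k$. As $k$ increases, the peaks keep their heights and the valleys rise at unit speed, so this is the trimming of the introduction, and $(S^k)^l=S^{k+l}$. When an edge vanishes, at level $k$ say, its two ends form a soliton of size $k$, and leave a \emph{mark} on $S^k$. The \emph{environment} of the soliton is $S^k$, translated so that the mark is at the origin. For $x\in\cX_J$, one period of $S^k$ has
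\begin{equation}\label{lengths}
\text{length }L+2\sum_i(k_i-k)_+\qquad\text{and total descent }\sum_i(k_i-k)_+.
\end{equation}

We call a path \emph{generic} if no two peaks have the same height, no two valleys have the same height, and no two solitons (of one period, in the periodic case) have the same size. This property passes to skeletons. All paths that occur below are almost surely generic.

The \emph{saddle} on a given side of a peak is the infimum of $S$ between the peak and the nearest higher point on that side; it is $-\infty$ if there is no such point. The \emph{prominence} of the peak is its height above the higher of its two saddles. The definitions for a valley are symmetric. To \emph{pull} a vertex by $z$ is to lengthen both its edges by $z$. We write $\kappa_m(z)$ for the prominence of vertex $m$ after it has been pulled by $z$, and $\kappa_m:=\kappa_m(0)$.

\begin{lem}\label{prom}
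If $S$ is generic, then the soliton containing vertex $m$ has size $\kappa_m$. Moreover, for $z\geq0$, the quantity $\kappa_m(z)-\kappa_m$ is obtained from the environment of this soliton as follows: insert an edge of length zero at the origin, pull the end of the same type as $m$ by $z$, and take its prominence.
\end{lem}
\begin{proof}
Consider an edge that is shorter than both its neighbours. Beyond its valley there is a higher peak, and beyond its peak there is a lower valley. Hence both its ends have prominence equal to its length. For the same reason, erasing these two vertices changes neither saddle of any other vertex, even if that vertex has been pulled outwards. Raising all the valleys by the same amount reduces every prominence by that amount. Trimming up to level $\kappa_m$ is a succession of these two operations, of which finitely many are relevant.
\end{proof}

In particular, if $U$ is Lipschitz and $C^1$, then $\sum_iU(k_i)$ is a Lipschitz function on $\cX_J$, and $D_m\sum_iU(k_i)=U'(\kappa_m)$ almost everywhere.

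\begin{lem}\label{comm}
Let $S$ be generic and $k>0$.

(a) The skeleton $(TS)^k$ is a translate of $T(S^k)$. If it is parametrised so as to equal $T(S^k)$, then $|c^k_{TS}-c^k_S|\leq k$, and
\[c_{TS}^k(y)-c_S^k(y)=-k\,(TS)'(y)\]
whenever $y$ is at distance greater than $k$ from the vertices of $TS$.

(b) Each valley of $S$ is a peak of $TS$. The two solitons containing this vertex have the same size, and the environment of the second is the image under $T$ of the environment of the first.
\end{lem}
\begin{proof}
The statements are local, so we may suppose that only finitely many sizes occur. First let $k$ be at most the length of the shortest edge. By \eqref{toda}, the edges of $TS$ also have length at least $k$. Trimming $S$ deletes the intervals of radius $k$ about its valleys. These lie below the past maximum, so they are the intervals of radius $k$ about the peaks of $TS$, and deleting them from $TS$ leaves $T(S^k)$. Deleting instead the intervals about the valleys of $TS$ shortens each edge by the same amount, and so gives a translate of the same path. Since peaks and valleys alternate, the two collapsing maps differ by $-k$ on ascending edges and by $k$ on descending edges, away from the vertices, and by intermediate amounts elsewhere.

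Now let $k$ equal the length of the shortest edge. Then \eqref{toda} and genericity show that exactly one edge of $TS$ vanishes at level $k$, and that its peak is the valley of the vanishing edge of $S$. This gives (b) for the smallest soliton.

The general case follows by induction over the sizes. The collapsing maps are $1$-Lipschitz, so the discrepancies from successive stages add.
\end{proof}

\subsection{A Poisson representation}
Let $\rho$ be admissible, and put $N:=\int n$. Start from the straight path over a circle of length $L$, and run the trimming backwards. That is, as the level $k$ decreases from $\infty$ to $0$, lower all the valleys at unit speed, and insert edges of length zero at rate $n(k)$ per unit length of the current path. Let $\Pi_J^\rho$ be the law of the resulting configuration, with a uniform cyclic labelling, restricted to the event that it has $J$ solitons. This is a sub-probability measure on $\cX_J$.

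By \eqref{lengths}, the density of the sizes and marks is
\[\prod_in(k_i)\exp\Big(-\int n(k)\big(L+2\sum_i(k_i-k)_+\big)dk\Big).\]
An insertion at level $k$ replaces an edge $X$ by three edges $(u,0,X-u)$, and then adds $k$ to every edge. This change of variables has unit Jacobian. Hence
\begin{equation}\label{pi}
\Pi_J^\rho(dx)=c_J\exp\Big(-\sum_iV(k_i)-NL\Big)dx,
\end{equation}
where $c_J$ does not depend on $\rho$. Given $x$, the origin of the circle of heights $\R/L\Z$ is uniform.

We locate each soliton at the value, modulo $L$, of the past maximum at its valley. By \eqref{lengths}, the solitons then form independent families. The ancestors are a Poisson process on the circle with intensity $n(k)\,dk\,dh$. A soliton of size $k$ has children of size $l<k$ with intensity $2(k-l)n(l)\,dl$, at the same location.

These families have exponential moments. Indeed, let $e^{y(k)}$ be the mean of $\exp(\gamma\sum(1+k_i))$, where the sum is over the family of a soliton of size $k$. Then
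\[y(k)=\gamma(1+k)+2\int_0^k(k-l)n(l)\big(e^{y(l)}-1\big)dl.\]
Recall that $n\leq\rho\leq C_0e^{-c_0k}$. As long as $y(l)\leq c_0(1+l)/2$, the integrand is at most $C(1+k)e^{-c_0l/2}y(l)$, and Gronwall's inequality gives $y(k)\leq C\gamma(1+k)$. For small $\gamma$ this closes the estimate. (To justify the argument, first truncate the number of generations.)

The mean density of sizes $\tilde\rho$ solves the Volterra equation
\[\tilde\rho(k)=n(k)\Big(1+2\int(l-k)_+\tilde\rho(l)\,dl\Big),\]
and so equals $\rho$. The number of solitons is therefore compound Poisson with mean $J$. The local limit theorem gives $\Pi_J^\rho(\cX_J)\geq cJ^{-1/2}$, and hence
\begin{equation}\label{norm}
H(\cdot\,|\nu_J^\rho)\leq H(\cdot\,|\Pi_J^\rho)\leq H(\cdot\,|\nu_J^\rho)+C\log(J+1).
\end{equation}

Cut the circle, from a uniformly chosen origin, into blocks $B$ of length $\ell$. (Strictly, the length is $L/\lfloor L/\ell\rfloor$; we suppress the difference.) For a finite measure $\sigma$ on $(0,\infty)$ with finite mean, write $R_\sigma(k):=\sigma((k,\infty))$, and define $\Lambda_\sigma$ from $R_\sigma$ as at \eqref{defs}. Put $\|\cdot\|:=\|\cdot\|_{L^1}+\|\cdot\|_\infty$, and
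\[\sigma_B:=\frac1\ell\sum_{i\in B}\delta_{k_i},\qquad d_B:=\|R_{\sigma_B}-R_\rho\|,\qquad\psi(d):=\min\{d,d^2\}.\]

\begin{lem}\label{block}
For every probability measure $\mu$ on $\cX_J$,
\[\frac1L\,\mu\Big(\sum_B\ell\,\psi(d_B)\Big)\leq\frac CL\,H(\mu|\Pi_J^\rho)+\eta_\rho(\ell),\]
where $\eta_\rho(\ell)\leq C$, and $\eta_\rho(\ell)\to0$ as $\ell\to\infty$. The constant $C$ depends on $\rho$ only through $C_0$ and $c_0$.
\end{lem}
\begin{proof}
In the unrestricted Poisson model the blocks are independent. Each $\ell R_{\sigma_B}$ is a sum of $\lceil\ell\rceil$ i.i.d.\ terms whose norms, which have the form $\sum(1+k_i)$, have an exponential moment. The Glivenko-Cantelli theorem and dominated convergence give $\E d_B\to0$.

We concentrate $d_B$ by the martingale method of \cite{Yur}. The martingale difference of $\ell d_B$ associated with one term is bounded by the norm of that term plus the mean of this norm. Hence $d_B>\E d_B+u$ has probability at most $e^{-c\ell\psi(u)}$. Since $\psi(a+u)\leq4\psi(a)+4\psi(u)$, it follows that
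\[\E e^{\gamma\ell\psi(d_B)}\leq2e^{4\gamma\ell\psi(\E d_B)}\qquad\text{for }\gamma=c/8.\]
Now apply the entropy inequality $\mu(Y)\leq H(\mu|\Pi)+\log\Pi(e^Y)$ with $Y=\gamma\sum_B\ell\psi(d_B)$.
\end{proof}

\section{The kinetic equation}\label{kinsec}

In this section, we establish the regularity of solutions of \eqref{kin}, and the algebraic identity that links this equation to the entropy production. We then prove the $H$-theorem. We use standard linear parabolic theory, as in \cite{LSU}. Primes denote derivatives in $k$.

\begin{lem}\label{pde}
If $\rho_0$ is admissible, then \eqref{kin} has a unique non-negative mild solution in $C([0,\infty);L^1((1+k)dk))$. It is smooth and positive for $t>0$. On bounded time intervals,
\[\rho_t(k)\leq Ce^{-c_0k},\qquad|w_t|\leq C,\qquad|w_t'|\leq Ct^{-1/2}.\]
\end{lem}
\begin{proof}
On non-negative functions of mass $\alpha$, we have $|b|\leq\beta+2\alpha$, and the map $\rho\mapsto b$ is Lipschitz from $L^1((1+k)dk)$ to $L^\infty$. Duhamel's formula for the heat kernel and a contraction argument thus give global existence, uniqueness, continuous dependence on the data, and the bound on $\rho_t$. It follows that $b'=4n-(\Lambda'/\Lambda)^2$ is bounded. Smoothness and positivity for $t>0$ come from parabolic regularity and the strong maximum principle.

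For the bounds on $w$, suppose first that $\rho_0$ is smooth, with derivatives that are $O(\rho_0)$, and that $w_0(0)=0$. Let $q:=\rho w=b\rho-\rho'$. By Schauder theory, $e^{c_0k}q$ is bounded and continuous up to $t=0$. From $\partial_t\rho=-2q'$ and $q(t,0)=0$, we obtain
\[\partial_t\Lambda=4\int_k^\infty q,\qquad\partial_t\Lambda'=-4q,\]
and, after an integration by parts in $\int_0^k\partial_tn$, that $|\partial_tb|\leq C\|e^{c_0k}q\|_\infty$. Writing $\mathcal{P}:=\partial_t-2\partial_k^2+2b\partial_k$, we have
\[\mathcal{P}q=\rho\,\partial_tb,\qquad\mathcal{P}\rho=-2b'\rho.\]
The maximum principle and Gronwall's inequality now bound $\|e^{c_0k}q\|_\infty$, and hence $\partial_tb$. For a large constant $K$, the functions $Ke^{Kt}\rho\pm q$ are then supersolutions for $\mathcal{P}$, and are non-negative on the parabolic boundary. So $|w|\leq Ke^{Kt}$. Finally,
\[\partial_tw=2w''+(2b-4w)w'+2b'w+\partial_tb,\qquad w(t,0)=0.\]
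This equation has bounded coefficients and a bounded source, and the gradient estimate gives $|w'|\leq Ct^{-1/2}$.

These bounds depend only on the constants in the definition of admissibility. General data are approximated, with uniform constants, by mollifying $\log\rho_0$ and adjusting its slope near $0$. The bounds pass to the limit.
\end{proof}

Fix $t>0$. For a finite measure $\sigma$ with finite mean, define
\begin{equation}\label{theta}
\Theta_\sigma(k):=\frac{1}{\Lambda_\sigma(k)}\int_{(k,\infty)}\big(w_t(l)-w_t(k)\big)\sigma(dl)=\frac{1}{\Lambda_\sigma(k)}\int_k^\infty w_t'R_\sigma,
\end{equation}
so that $|\Theta_\sigma|\leq\frac12\|w_t'\|_\infty$. The entropy production of a block with soliton density $\sigma$ will turn out to be
\[\cG_t(\sigma):=\int\Big(\partial_tV_t+2(\beta+w_t)w_t-2w_t'-4\Theta_\sigma\Big)d\sigma+\partial_tN_t.\]
The kinetic equation makes this vanish to second order at $\rho_t$.

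\begin{lem}\label{quad}
On bounded time intervals, $|\cG_t(\sigma)|\leq Ct^{-1/2}\psi(\|R_\sigma-R_{\rho_t}\|)$ and $|\partial_tV_t|\leq Ct^{-1/2}(1+k)$.
\end{lem}
\begin{proof}
Drop $t$ from the notation, and write $\Theta:=\Theta_\rho$ and $\cQ(\sigma):=\int\Theta_\sigma d\sigma$. The derivative of $\cQ$ at $\rho$ is
\[\cQ'(k)=\Theta(k)+\int_0^k\big(w(k)-w(l)\big)n(l)\,dl-2\int_0^k(k-l)n(l)\Theta(l)\,dl.\]
We have $\partial_t\log\Lambda=4\Theta-2w\Lambda'/\Lambda$ and $n'/n=2\int_0^kn-\beta-w$. Hence
\[\partial_tn=-2(nw)'-4n\Theta,\qquad\partial_tN=-4\int n\Theta.\]
Substituting in \eqref{defs}, and using $w(0)=0$, gives
\[\partial_tV+2(\beta+w)w-2w'=4\cQ'.\]
This proves the bound on $\partial_tV$. By Fubini's theorem, $\int\cQ'\rho=\cQ(\rho)+\int n\Theta$. Therefore
\[\cG(\sigma)=-4\Big(\cQ(\sigma)-\cQ(\rho)-\int\cQ'\,d(\sigma-\rho)\Big).\]
An integration by parts shows that
\[\cQ(\sigma)=\Theta_\sigma(0)R_\sigma(0)+\int(2\Theta_\sigma-w')\frac{R_\sigma^2}{\Lambda_\sigma}\,dk.\]
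Let $d:=\|R_\sigma-R_\rho\|$. Since $\Lambda_\sigma\geq1$, if $d\leq1$ then the second derivative of this expression along the segment from $\rho$ to $\sigma$ is at most $C\|w'\|_\infty d^2$. If $d>1$, we use instead that $|\cQ(\sigma)|\leq\|w'\|_\infty R_\sigma(0)$ and $|\cQ'(k)|\leq C\|w'\|_\infty(1+k)$.
\end{proof}

\begin{prop}\label{hthm}
We have $\frac{d}{dt}\cF(\rho_t)=-2\int\rho_tw_t^2$, and $\cF(\rho_t)-\cF(\rho_*)\leq C/t$ for all $t>0$.
\end{prop}
\begin{proof}
The functional derivative of $\cF$ is $\beta k-V$, whose derivative in $k$ is $-w$. This gives the first claim.

For the second, we use displacement convexity, as in \cite{AGS}. Let $X:(0,\alpha)\to(0,\infty)$ be the inverse of $R$. Then $\partial_tX=2w(X)$, and
\[\cF=\int_0^\alpha\Big(-\log(-X'(u))-\log\Big(1+2\int_0^u(X(v)-X(u))\,dv\Big)-1+\beta X(u)\Big)du.\]
This is a convex function of $X$. Its derivative at $X_t$ in the direction $X_*-X_t$ is $\int w_t(X_t)(X_t-X_*)\,du$. There are no boundary terms, because $X_t(\alpha)=X_*(\alpha)=0$ and both densities are admissible. Hence
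\[\frac14\frac{d}{dt}\|X_t-X_*\|_{L^2}^2\leq\cF(\rho_*)-\cF(\rho_t).\]
Integrating, and using that $\cF(\rho_t)$ decreases, gives the claim with $C=\frac14\|X_0-X_*\|_{L^2}^2$.
\end{proof}

\section{Invariant measures seen from a soliton}\label{ergsec}

In this section, we work in infinite volume. Let $\mu$ be a finite measure on pairs $(s,x)$, where $x=(Q_j,E_j)_{j\in\Z}$ has positive entries, and $s$ is a label on which no map acts. Suppose that $\mu$ is invariant under the shift of the index, and that $\mu(Q_0+E_0)<\infty$. The drift
\[p(x):=\lim_{n\to\infty}\frac1n\sum_{j=1}^n(E_j-Q_j)\]
then exists almost everywhere. If $p(x)>0$, then $x$ is encoded by a path $S$, and $\cT x$ is defined by \eqref{toda}, with $W_j$ the depth of the $j$th valley below the past maximum.

We call $\mu$ \emph{regular} if, for any two vertices, the conditional law of their heights, given $s$ and all the other heights, is absolutely continuous. Such a measure is carried by generic configurations. Let $\bM$ be the law under $\mu$ of $s$, together with the size $k$ and the environment of the soliton that contains the valley of index $0$. The pairing of peaks with valleys commutes with the shift, so by mass transport we may equally use the peak of index $0$.

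\begin{thm}\label{erg}
Suppose that $\mu$ is regular and $\cT$-invariant, and that $p>0$ almost everywhere. Then $\bM$ is invariant under spatial translations of the environment.
\end{thm}

To prove this, we compare $\bM$ with the law of the skeleton seen from a uniform point. Let $\bP$ be the finite, translation-invariant measure on pairs $(s,S)$ whose Palm measure at the valleys is $\mu$. The valleys of $S$ are the peaks of $TS$, so $\bP$ is $T$-invariant. Call the origin a \emph{$k$-slot} if it lies in no lake of depth at most $k$. Restrict $\bP$ to this event, and let $\bP_k$ be its image under the map that takes $S$ to $S^k$, seen from the image of the origin. By the ergodic theorem,
\[\bP_k(F)=\int\lim_{r\to\infty}\frac1r\int_{c_S^k(0)}^{c_S^k(r)}F(s,\theta_yS^k)\,dy\,d\bP.\]
Thus $\bP_k$ is translation invariant, and by Lemma \ref{comm}(a) it is $T$-invariant.

\begin{lem}\label{count}
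For all but countably many $k$, every $T$-invariant event is translation invariant up to a $\bP_k$-null set.
\end{lem}
\begin{proof}
Suppose not. For uncountably many $k$, we can then choose a $T$-invariant event $A_k$ such that $u_k:=\mathbf{1}_{A_k}-a_k$ is non-zero in $L^2(\bP_k)$, where $a_k$ is the spatial average of $\mathbf{1}_{A_k}$. The function $u_k$ is $T$-invariant, is bounded by $1$, and has spatial average zero. Set
\[\hat u_k(S):=u_k(S^k)\mathbf{1}_{\{\text{the origin is a $k$-slot}\}}\in L^2(\bP).\]
An uncountable set of reals has only countably many points that are isolated from the right. Since $L^2(\bP)$ is separable, we can therefore find $k$, and a strictly decreasing sequence $k_n\to k$, such that $\hat u_{k_n}\to\hat u_k$. Replacing $\bP$ by $\bP_k$, we may suppose that $k=0$. Write $u:=u_0$ and $\eta:=k_n$.

Parametrise the skeletons so that $(T^tS)^\eta=T^t(S^\eta)$, and follow the origin in these coordinates by setting $Y_t:=c^\eta_{T^tS}(0)$. The function $v(y):=u_\eta(\theta_yT^tS^\eta)$ does not depend on $t$. So, if
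\[I(S):=\int_{Y_0}^{Y_1}v(y)\,dy,\qquad\text{then}\qquad\sum_{t=0}^{\tau-1}I(T^tS)=\int_{Y_0}^{Y_\tau}v(y)\,dy.\]
By Lemma \ref{comm}(a), $|Y_{t+1}-Y_t|\leq\eta$. As $v$ has spatial average zero, the last integral is $o(\tau)$. Since $u$ and $\bP$ are $T$-invariant, it follows that $\bP(uI)=0$.

If the origin is at distance greater than $2\eta$ from the vertices of $S$ and $TS$, then Lemma \ref{comm}(a) gives
\[I(S)=\int_0^{-\eta(TS)'(0)}\hat u_\eta(\theta_yS)\,dy.\]
The measure of the complementary event vanishes as $n\to\infty$, and $|I|\leq\eta$ always. Moreover, $\hat u_\eta\to u$, and translations are continuous in $L^2(\bP)$. Hence $I/\eta\to-(TS)'(0)\,u$ in $L^1(\bP)$, and so $\bP(u^2(TS)'(0))=0$. By $T$-invariance, $\bP(u^2S'(0))=0$ as well. Adding the two identities, we obtain
\[\bP\big(u^2M'(0)\big)=0.\]
Thus $\mathbf{1}_{A_0}(\theta_yS)=a_0$ for almost every $y$ at which the past maximum increases. For every path, these points have positive Lebesgue measure. So $a_0\in\{0,1\}$ almost everywhere, which forces $u=0$. This is a contradiction.
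\end{proof}

\begin{lem}\label{ac}
The measure $\bM$ is absolutely continuous with respect to $dk\,\bP_k$.
\end{lem}
\begin{proof}
Let $\mathcal{N}$ be a null set for $dk\,\bP_k$. By stationarity and Fubini's theorem, $\mu$-almost every configuration is \emph{typical}, in the sense that $(s,k,\theta_yS^k)\notin\mathcal{N}$ for almost every $(k,y)$.

Fix a peak and a valley, and condition on $s$ and on all the other heights. Consider the set of values of the two heights for which these vertices form a soliton. Up to a null set, it is a countable union of open cells, in each of which the pairing of all the vertices is constant. On such a cell, use as coordinates the size $k$ of the soliton and the height $h$ of its peak.

Let $\tilde x$ be a typical point of the cell, at which the size is $\tilde k$. For any point $x$ of the cell with $k>\tilde k$, the level $k$ skeletons of $x$ and $\tilde x$ agree, since both are built from the same larger solitons. The mark of our soliton lies on this skeleton at height $h$. For almost every $k>\tilde k$, the positions on the skeleton that give a point of $\mathcal{N}$ form a null set, and so do their heights. By regularity, the part of the cell where $k>\tilde k$ and the soliton gives a point of $\mathcal{N}$ has conditional probability zero. We can take $\tilde k$ arbitrarily close to the essential infimum of $k$ on the cell. Hence $\bM(\mathcal{N})=0$.
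\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
By Lemma \ref{comm}(b), $\bM$ is invariant when $T$ is applied to the environment. The same is true of $dk\,\bP_k$. The density given by Lemma \ref{ac} is therefore $T$-invariant. By Lemma \ref{count}, it is translation invariant for almost every $k$.
\end{proof}

We now use the theorem to compute the rate at which solitons exchange vertices. Let $s$ be a time, and $w=w_s$ be as in Lemma \ref{pde}. For $\delta>0$, put
\begin{equation}\label{phi}
\phi_m:=\frac{w(\kappa_m(\delta))-w(\kappa_m)}{\delta}.
\end{equation}
For $p(x)>0$, let $\sigma_x$ be the distribution of soliton sizes in $x$ per unit of height, which exists by the ergodic theorem and has mass $1/p(x)$.

\begin{cor}\label{wall}
In the setting of Theorem \ref{erg}, suppose that $p>\vartheta$ for some constant $\vartheta>0$, and that the law of $s$ has a bounded density on a bounded interval. Then, summing over the peak and the valley of index $0$,
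\[\lim_{\delta\to0}\mu\Big(\sum_m\big(\phi_m-w'(\kappa_m)-2\Theta_{\sigma_x}(\kappa_m)\big)\Big)=0.\]
\end{cor}
\begin{proof}
By Lemma \ref{prom}, $\mu(\sum_m\phi_m)=\bM(g_\delta)$, where
\[g_\delta:=\delta^{-1}\big(w(k+\kappa^+)+w(k+\kappa^-)-2w(k)\big).\]
Here, $\kappa^\pm$ are the prominences found by inserting an edge of length zero at the origin of the environment, and pulling its peak or its valley by $\delta$. By Theorem \ref{erg}, we may replace $g_\delta$ by its integral over the positions $y\in[0,1]$ of the origin.

If $y$ is further than $\delta$ from every vertex of the environment, then $\kappa^\pm=\delta$. Such points contribute $2w'(k)$ in the limit. Suppose instead that $y$ is within $\delta$ of a peak, belonging to a soliton whose size before trimming was $l>k$. The pulled peak then rises above that peak, and takes its place in the soliton. So $\kappa^+\to l-k$ as $\delta\to0$, whilst $\kappa^-=\delta$. These points have length $2\delta$, and so contribute $2(w(l)-w(k))$. The same holds for a valley.

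The intensity of vertices in the environment is at most $2/\vartheta$, and $\|w_s'\|_\infty$ is integrable in $s$, so dominated convergence applies. Solitons of size $l>k$ occur with intensity $\sigma_x(dl)/\Lambda_{\sigma_x}(k)$ per unit length of the environment, and each has two vertices. The ergodic theorem and \eqref{theta} now identify the limit of $\bM(g_\delta)$ as the $\mu$-integral of $2w'(k)+4\Theta_{\sigma_x}(k)$.
\end{proof}

\section{Relative entropy}\label{entsec}

We now return to the process $(x_t)_{t\geq0}$, under the assumptions of Theorem \ref{main}, and write $\E$ for expectation with respect to it. The aim is a Gronwall inequality for
\[H_t:=H\big(\mu_t^J\,\big|\,\Pi_J^{\rho_t}\big).\]
By \eqref{norm}, $H_0=o(J)$. We first bound the entropy production, then take a local limit, and finally apply Corollary \ref{wall}.

\subsection{Entropy production}
Let $f_t:=d\mu_t^J/d\nu_J^*$, and $\mathcal{I}_t:=\E\sum_m(D_m\log f_t)^2$. We use two standard properties of a reflected diffusion in a convex polyhedron (see \cite{AGS}, for example). Between the jumps, $H(\mu^J_t|\nu_J^*)$ decreases at rate at least $\mathcal{I}_t$, and, for Lipschitz $F$,
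\begin{equation}\label{evol}
\frac{d}{dt}\E F(x_t)=-\E\sum_mD_mF\,D_m\log f_t.
\end{equation}
The jumps preserve $\nu_J^*$ and the soliton sizes, and so do not increase the entropy. By \eqref{pi},
\begin{equation}\label{split}
H_t=H\big(\mu_t^J\,\big|\,\Pi_J^{\rho_*}\big)+\E F_t(x_t),\qquad F_t:=\sum_i(V_t-V_*)(k_i)+(N_t-N_*)L.
\end{equation}
Since $|V_t-V_*|\leq C(1+k)$, Lemma \ref{block} at time zero shows that $H(\mu_0^J|\nu_J^*)\leq CJ$. Applying the same lemma with $\rho_*$ at later times, we obtain, on bounded time intervals,
\begin{equation}\label{apriori}
\int_0^t\mathcal{I}_s\,ds\leq CJ,\qquad\E\sum_ik_i(x_t)\leq CJ,\qquad H_t\leq CJ.
\end{equation}
Moreover, the sizes are uniformly integrable:
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{J\to\infty}\ \sup_{s\leq t}\ \frac1J\,\E\sum_i(k_i(x_s)-K)_+=0.
\end{equation}
At $s=0$, this follows from Lemma \ref{block}. At later times, \eqref{evol} and \eqref{apriori} bound the derivative of the expectation by
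\[\big(2\mathcal{I}_s\,\E\#\{i:k_i>K\}\big)^{1/2}\leq(C\mathcal{I}_sJ/K)^{1/2}.\]

Next, put $Z_m:=D_mF_s=w_s(\kappa_m)$. This function jumps when vertex $m$ passes from one soliton to another, so we smooth it before integrating by parts. Let $z_m$ be the length of the shorter edge at $m$, and set
\[\tilde Z_m:=\frac1\delta\int_0^\delta\big(w_s(\kappa_m(z))-w_s(\kappa_m(z-z_m))\big)dz.\]
Then $\tilde Z_m$ is bounded, it vanishes when $z_m=0$, and $D_m\tilde Z_m=\phi_m$, with $\phi_m$ as at \eqref{phi}. For a generic path, $\kappa_m(z-z_m)=z$ when $z$ is small. Since $w_s(0)=0$, it follows that $\tilde Z_m\to Z_m$ as $\delta\to0$.

We also need to exclude the regions in which the path has little drift. For $\vartheta>0$ and $r\in\mathbb{N}$, let
\[\chi_m:=\mathbf{1}_{\{h_{m+2r}-h_{m-2r}>2r\vartheta\}}.\]
For $J>2r$, this does not depend on $h_m$. Define
\[A_m:=\chi_m\Big(-\phi_m+(\beta+Z_m)\tilde Z_m+\tfrac14(Z_m-\tilde Z_m)^2\Big)+\tfrac14(1-\chi_m)Z_m^2.\]

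\begin{lem}\label{prod}
For $J>2r$, we have $H_t\leq H_0+\int_0^t\E\big(\partial_sF_s+\sum_mA_m\big)ds$.
\end{lem}
\begin{proof}
Let $\xi_m:=D_m\log f_s+Z_m$. The jumps do not increase $H_s$. Between them, \eqref{evol} and \eqref{split} bound its rate of increase by
\[\E\Big(\partial_sF_s+\sum_m(\xi_mZ_m-\xi_m^2)\Big).\]
Where $\chi_m=0$, the summand is at most $Z_m^2/4$. Where $\chi_m=1$, it is at most $\xi_m\tilde Z_m+(Z_m-\tilde Z_m)^2/4$. Finally, integrate by parts along the half-lines in the direction $D_m$. On these, $\chi_m$ is constant, the density of $\nu_J^*$ decays at rate $\beta$, and $\tilde Z_m$ vanishes at the endpoint. This gives
\[\E\big(\chi_m\xi_m\tilde Z_m\big)=\E\big(\chi_m(-\phi_m+(\beta+Z_m)\tilde Z_m)\big).\qedhere\]
\end{proof}

\subsection{Local limits}
Fix $t>0$. Choose $s$ uniformly from $[0,t]$, and let $x^J$ be the periodic extension of $x_s$, re-indexed from a uniformly chosen $j$. Let $W^J$ be its carrier. By \eqref{apriori}, every sequence of values of $J$ has a subsequence along which
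\[(s,x^J,\cT x^J,W^J)\to(s,x,x',W)\]
in distribution, in the product topology, where $W$ takes values in $[0,\infty]^\Z$. Let $\mu$ be the law of $(s,x)$. It is shift invariant, and $\mu(Q_0+E_0)<\infty$.

\begin{lem}\label{local}
The measure $\mu$ is regular, and is carried by configurations with positive entries and $p\geq0$. On $\{p>0\}$, the limit $W$ is the carrier of $x$. For each $\vartheta>0$, the restriction of $\mu$ to $\{p>\vartheta\}$ is $\cT$-invariant.
\end{lem}
\begin{proof}
Let $F$ be a bounded Lipschitz function of $s$ and finitely many edges, which vanishes when $z_m=0$. Integration by parts gives $\E D_mF=\E F(\beta-D_m\log f_s)$. Averaging over $s$ and $j$, and using \eqref{apriori}, we find that
\[|\E D_mF(s,x^J)|\leq C\|F\|_\infty,\]
where $C$ does not depend on $F$. The choice $F=\min\{z_m,\eta\}$ shows that $\mu(z_m<\eta)\leq C\eta$, so the entries are positive. The bound also shows that, away from the boundary, moving a vertex by $z$ changes $\mu$ by at most $C|z|$ in total variation. Hence $\mu$ is a limit in total variation of its averages over small displacements of two given vertices. This implies regularity.

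If the lakes of depth at most $K$ are filled in, rather than deleted, the result lies between $S$ and $S+K$. By \eqref{lengths}, its total descent per period is $\sum_i(k_i-K)_+$. Considering the descents over stretches of $n$ indices, we obtain
\[\frac1n\,\mu\Big(\Big(\sum_{j=1}^n(Q_j-E_j)-K\Big)_+\Big)\leq\limsup_{J\to\infty}\ \sup_{s\leq t}\ \frac1J\,\E\sum_i(k_i(x_s)-K)_+.\]
Letting $n\to\infty$ and then $K\to\infty$, \eqref{ui} yields $p(x)\geq0$. Since $\cT$ preserves the sizes, $p(x')\geq0$ too.

The relations \eqref{toda} hold in the limit, so $W$ is either infinite everywhere or finite everywhere. In the first case, $Q_j'=E_j$ and $E_j'=Q_{j+1}$. Then $p(x')=-p(x)$, and both drifts vanish. In the second case, $Q_j'=Q_{j+1}+W_j-W_{j+1}$, and so $p(x')=p(x)$. If $p(x)>0$, then the recursion for $W$ has only one finite stationary solution \cite{Loy}. Thus, on this event, $W$ is the carrier of $x$, and $x'=\cT x$.

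It remains to check that $x'$ has the same law as $x$, jointly with $s$. Let $F$ be a smooth, compactly supported function of finitely many edges. By \eqref{evol}, between jumps the index average of $\E F$ changes at rate at most $C(\mathcal{I}_s/J)^{1/2}$. By \eqref{apriori}, replacing $x_s$ by the state just after the preceding jump, or just before the next one, therefore changes its time average by $O(\varepsilon)$. So the states just before the jumps, and their images under $\cT$, both have local limit $\mu$. The previous two paragraphs apply equally to the states just before the jumps, and the invariance follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about \eqref{kin} are contained in Lemma \ref{pde}. Let $\mathsf{h}(t):=\limsup_JH_t/J$, which is locally bounded by \eqref{apriori}. Fix $t$, and pass to a subsequence that attains this upper limit, and along which the local limit $\mu$ exists. Choose $\vartheta\in(0,\frac{1}{2\alpha})$ with $\mu(p=\vartheta)=0$, and let $G:=\{p>\vartheta\}$.

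Use the blocks of Section \ref{solsec}, with $d_B$ measured from $\rho_s$. Writing $B$ for the block of the soliton that contains vertex $m$, set
\[\Gamma_m:=(\beta+Z_m)Z_m-w_s'(\kappa_m)-2\Theta_{\sigma_B}(\kappa_m).\]
Each soliton has two vertices, so $\partial_sF_s+\sum_m\Gamma_m=\sum_B\ell\,\cG_s(\sigma_B)$. Lemmas \ref{prod} and \ref{quad} thus give
\begin{equation}\label{key}
\frac{H_t}{J}\leq\frac{H_0}{J}+C\Delta_J+\frac1J\int_0^t\E\sum_m(A_m-\Gamma_m)\,ds,
\end{equation}
where
\[\Delta_J:=\frac1J\int_0^ts^{-1/2}\,\E\sum_B\ell\,\psi(d_B)\,ds.\]
The last term of \eqref{key} is $t$ times the mean of $A_m-\Gamma_m$, summed over the peak and the valley of index $0$ in $x^J$. We estimate it by letting $J\to\infty$, then $r,\ell\to\infty$, and finally $\delta\to0$. By the Skorokhod representation, we may suppose that the local limit is almost sure. For fixed $\delta$, all the terms are bounded by a multiple of $s^{-1/2}$, which is integrable.

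On $G$, the prominences are determined by finitely many edges, and by Lemma \ref{local} so are the past maximum and the blocks. By regularity, the relevant ties have probability zero. Hence, as $J\to\infty$, $A_m-\Gamma_m$ converges to the same expression computed from $x$. As $r,\ell\to\infty$, the ergodic theorem gives $\chi_m\to1$ and $\Theta_{\sigma_B}\to\Theta_{\sigma_x}$. As $\delta\to0$, we have that $\tilde Z_m\to Z_m$ boundedly. What remains of $A_m-\Gamma_m$ is
\[-\phi_m+w_s'(\kappa_m)+2\Theta_{\sigma_x}(\kappa_m).\]
By Lemma \ref{local}, Corollary \ref{wall} applies to the restriction of $\mu$ to $G$. So the contribution from $G$ vanishes in the limit.

Off $G$, we use the bound $A_m-\Gamma_m\leq Cs^{-1/2}+C\delta^{-1}\chi_m$, together with the fact that $\chi_m\to0$ there as $r\to\infty$. The last term of \eqref{key} is thus asymptotically at most
\[Ct\int_{G^c}s^{-1/2}\,d\mu,\]
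with a constant that does not depend on $\delta$.

This quantity is also controlled by $\Delta_J$. Over the $n$ indices on either side of $0$, the past maximum of $x^J$ increases by no more than the range of the heights there. On $G^c$, in the limit $J\to\infty$, this range is at most $\vartheta n+o(n)$ on each side. Since $\vartheta^{-1}>2\alpha$, it follows that on $G^c$ the block of the valley of index $0$ contains at least $3\alpha\ell/2$ solitons, with probability tending to one as $J\to\infty$ and then $\ell\to\infty$. Such a block has $d_B\geq\alpha/2$, and so contains at most $C\ell\psi(d_B)$ solitons. Therefore
\[t\int_{G^c}s^{-1/2}\,d\mu\leq C\liminf_{\ell\to\infty}\ \limsup_{J\to\infty}\Delta_J.\]

Finally, Lemma \ref{block} and dominated convergence give
\[\limsup_{\ell\to\infty}\ \limsup_{J\to\infty}\Delta_J\leq C\int_0^ts^{-1/2}\mathsf{h}(s)\,ds.\]
Returning to \eqref{key}, we conclude that $\mathsf{h}(t)\leq C\int_0^ts^{-1/2}\mathsf{h}(s)\,ds$ on bounded time intervals. By Gronwall's inequality, $\mathsf{h}\equiv0$, and \eqref{norm} gives the entropy estimate of the theorem.

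One more application of Lemma \ref{block} shows that
\begin{equation}\label{lln}
\E\big\|R_{L^{-1}\sum_i\delta_{k_i(x_t)}}-R_{\rho_t}\big\|\to0,
\end{equation}
which implies the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{therm}]
By \eqref{norm}, \eqref{split}, \eqref{lln} and the estimate $H_t=o(J)$,
\[L^{-1}H\big(\mu_t^J\,\big|\,\nu_J^*\big)\to\int(V_*-V_t)\rho_t+N_*-N_t.\]
From \eqref{defs} and Fubini's theorem, $\int V\rho+N=\alpha-\int\rho\log n$ for every admissible $\rho$. Since $V_*-\beta k$ is constant, and $\rho_t$ and $\rho_*$ have the same mass, the limit equals $\cF(\rho_t)-\cF(\rho_*)$. The remaining claims are those of Proposition \ref{hthm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
A.~Aggarwal and M.~Nicoletti, \emph{Hydrodynamic limit of the Toda lattice}, preprint, arXiv:2611.23805, 2026.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, second ed., Birkh\"auser, Basel, 2008.

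\bibitem{ABFG}
I.~Armend\'ariz, P.~Blanc, P.~A. Ferrari, and D.~Gabrielli, \emph{Slot decomposition of continuous box-ball systems}, preprint, arXiv:2606.20948, 2026.

\bibitem{BOS}
G.~Basile, S.~Olla, and H.~Spohn, \emph{Energy transport in stochastically perturbed lattice dynamics}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 171--203.

\bibitem{BDV}
A.~Bastianello, A.~De~Luca, and R.~Vasseur, \emph{Hydrodynamics of weak integrability breaking}, J. Stat. Mech. (2021), 114003.

\bibitem{CKST}
D.~A. Croydon, T.~Kato, M.~Sasada, and S.~Tsujimoto, \emph{Dynamics of the box-ball system with random initial conditions via Pitman's transformation}, Mem. Amer. Math. Soc. \textbf{283} (2023).

\bibitem{CS}
D.~A. Croydon and M.~Sasada, \emph{Invariant measures for the box-ball system based on stationary Markov chains and periodic Gibbs measures}, J. Math. Phys. \textbf{60} (2019), 083301; arXiv:1905.00186.

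\bibitem{CS2}
D.~A. Croydon and M.~Sasada, \emph{Generalized hydrodynamic limit for the box-ball system}, Comm. Math. Phys. \textbf{383} (2021), 427--463.

\bibitem{DBD}
J.~Durnin, M.~J. Bhaseen, and B.~Doyon, \emph{Nonequilibrium dynamics and weakly broken integrability}, Phys. Rev. Lett. \textbf{127} (2021), 130601.

\bibitem{FG}
P.~A. Ferrari and D.~Gabrielli, \emph{BBS invariant measures with independent soliton components}, Electron. J. Probab. \textbf{25} (2020).

\bibitem{FNRW}
P.~A. Ferrari, C.~Nguyen, L.~T. Rolla, and M.~Wang, \emph{Soliton decomposition of the box-ball system}, Forum Math. Sigma \textbf{9} (2021), e60.

\bibitem{FGV}
A.~J. Friedman, S.~Gopalakrishnan, and R.~Vasseur, \emph{Diffusive hydrodynamics from integrability breaking}, Phys. Rev. B \textbf{101} (2020), 180302.

\bibitem{Kal}
O.~Kallenberg, \emph{On the asymptotic behavior of line processes and systems of non-interacting particles}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 65--95.

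\bibitem{KP}
S.~B. Kuksin and A.~L. Piatnitski, \emph{Khasminskii-Whitham averaging for randomly perturbed KdV equation}, J. Math. Pures Appl. \textbf{89} (2008), 400--428.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, Providence, 1968.

\bibitem{LLR}
F.~Lange, Z.~Lenar\v{c}i\v{c}, and A.~Rosch, \emph{Time-dependent generalized Gibbs ensembles in open quantum systems}, Phys. Rev. B \textbf{97} (2018), 165138.

\bibitem{Loy}
R.~M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 497--520.

\bibitem{MIT}
J.~Mada, M.~Idzumi, and T.~Tokihiro, \emph{On the initial value problem of a periodic box-ball system}, J. Phys. A \textbf{39} (2006), L617--L623.

\bibitem{OSS}
S.~Olla, M.~Sasada, and H.~Suda, \emph{Scaling limits of solitons in the box-ball system}, preprint, arXiv:2411.14818, 2024.

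\bibitem{OVY}
S.~Olla, S.~R.~S. Varadhan, and H.-T. Yau, \emph{Hydrodynamical limit for a Hamiltonian system with weak noise}, Comm. Math. Phys. \textbf{155} (1993), 523--560.

\bibitem{PS}
C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{TS}
D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\bibitem{Yau}
H.-T. Yau, \emph{Relative entropy and hydrodynamics of Ginzburg-Landau models}, Lett. Math. Phys. \textbf{22} (1991), 63--80.

\bibitem{Yur}
V.~V. Yurinskii, \emph{Exponential inequalities for sums of random vectors}, J. Multivariate Anal. \textbf{6} (1976), 473--499.

\end{thebibliography}
\end{document}
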